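# Tokuyama formulas for Macdonald polynomials and for Hall–Littlewood polynomials of type BC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Roy and Van Peski extended Tokuyama's formula to Hall–Littlewood polynomials of type A. In their formula, each pair of consecutive rows of a strict Gelfand–Tsetlin pattern is weighted by a sum of determinants indexed by raising operators. We prove a Tokuyama formula for all Macdonald polynomials, with a single determinant for each pair of rows. At $q=0$ this determinant becomes tridiagonal, and no raising operators are needed. We also prove a Tokuyama formula for the three-parameter Hall–Littlewood polynomials of type BC. It covers types B, C and D and contains the symplectic formula of Hamel and King.

## 1. Known results and what is new

Partitions have a specified number of parts, with zeros allowed, and $\ell(\lambda)$ is the number of nonzero parts. Put $\rho_n=(n-1,\dots,1,0)$. For sequences of lengths $n$ and $n-1$, write $\alpha\succ\beta$ if $\alpha_i\ge\beta_i\ge\alpha_{i+1}$ for all $i$.

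A *row* is a strictly decreasing sequence of nonnegative integers. Let $SGT(\alpha)$ be the set of chains of rows $\alpha=\alpha^1\succ\dots\succ\alpha^n\succ\alpha^{n+1}=\emptyset$. For rows $\alpha\succ\beta$, the indices of $\beta$ split into the left-leaning, right-leaning and special indices:
$$L=\{i:\beta_i=\alpha_i\},\qquad R=\{i:\beta_i=\alpha_{i+1}\},\qquad S=\{i:\alpha_i>\beta_i>\alpha_{i+1}\}.$$

Tokuyama [T] proved that
$$\prod_{i<j}(x_i-ux_j)\,s_\lambda(x)=\sum_{SGT(\lambda+\rho_n)}\ \prod_{r=1}^n(-u)^{|L_r|}(1-u)^{|S_r|}\,x_r^{|\alpha^r|-|\alpha^{r+1}|},\tag{1}$$
where $L_r,S_r$ belong to the pair $\alpha^r\succ\alpha^{r+1}$. The extensions relevant here are the following.

* Gupta, Roy and Van Peski [GRV] replace $s_\lambda$ by a Hall–Littlewood polynomial of type A. Their weight for a pair of rows is $\sum_{\phi\in\Omega(\beta)}t^{l(\phi)}M(\alpha;\phi(\beta))$. Here $M$ is a tridiagonal determinant and $\Omega(\beta)$ is a recursively defined set of raising operators. They raise the problem of eliminating $\Omega$. (Their $q$ is our $u$.)
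* Hamel and King [HK1, HK2] prove the analogue of (1) for symplectic characters.
* Factorial Schur versions are given in [BMN, HK3].

To my knowledge, no Tokuyama formula was known for Macdonald polynomials, or for Hall–Littlewood polynomials outside type A. This paper proves three things.

1. **Theorem 1** extends (1) to Macdonald polynomials $P_\lambda(x;q,t)$. The factor $(1-u)^{|S|}$ becomes an explicit product times $\det(1-uK)$, for an explicit $|S|\times|S|$ matrix $K$.
2. **Theorem 2** gives the Hall–Littlewood weight as one tridiagonal determinant, which eliminates $\Omega$. It also shows that the determinants do not factor in general.
3. **Theorem 3** extends the Hamel–King formula to Hall–Littlewood polynomials of type BC with arbitrary parameters $t,a,b$.

The proof of Theorem 3 includes a branching rule in type BC with explicit product weights for all $a,b$ (Proposition 5). Rules of this kind were known for $a=b=0$ [WZ] and for $b=0$ [DE2]. The general Koornwinder branching rule of [DE1] has coefficients that are multiple sums.

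## 2. Statements

### 2.1. Macdonald polynomials

Let $(c;q)_d=\prod_{i=0}^{d-1}(1-cq^i)$. Let $m=n-1$ and let $X$ be a set of $m$ variables. We use Macdonald's branching and Pieri rules [M1, VI.6–7]:
$$P_\lambda(z,X)=\sum_{\nu\prec\lambda}\psi_{\lambda/\nu}\,z^{|\lambda|-|\nu|}P_\nu(X),\tag{2}$$
$$\prod_{x\in X}(1-wx)\,P_\nu(X)=\sum_{\mu:\ \mu-\nu\in\{0,1\}^m}\psi'_{\mu/\nu}\,(-w)^{|\mu|-|\nu|}P_\mu(X).\tag{3}$$
Both sums run over partitions. With $F_r(d)=(t^{r+1};q)_d/(qt^r;q)_d$, the coefficients are
$$\psi_{\lambda/\nu}=\prod_{1\le i\le j\le m}\frac{F_{j-i}(\lambda_i-\nu_j)\,F_{j-i}(\nu_i-\lambda_{j+1})}{F_{j-i}(\nu_i-\nu_j)\,F_{j-i}(\lambda_i-\lambda_{j+1})},$$
$$\psi'_{\mu/\nu}=\prod_{\substack{i<j\\ \mu_i=\nu_i,\ \mu_j=\nu_j+1}}\frac{(1-q^{\nu_i-\nu_j}t^{j-i-1})(1-q^{\mu_i-\mu_j}t^{j-i+1})}{(1-q^{\nu_i-\nu_j}t^{j-i})(1-q^{\mu_i-\mu_j}t^{j-i})}.$$

Given rows $\alpha\succ\beta$ of lengths $n$ and $m$, put
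$$\lambda=\alpha-\rho_n,\qquad \mu=\beta-\rho_m,\qquad s=t/q,\qquad A_p=q^{\lambda_p}t^{n-p},\qquad y_i=q^{\mu_i}t^{m-i}.$$
Let $U$ be the set of $p$ such that $\alpha_p$ does not occur in $\beta$. Define $K=(K_{ij})_{i,j\in S}$ by
$$K_{ij}=\omega_i\,\frac{(s-1)y_i}{sy_i-y_j},\qquad \omega_i=s\prod_{p\in U}\frac{y_i-A_p}{sy_i-A_p}\prod_{j\in S\setminus\{i\}}\frac{sy_i-y_j}{y_i-y_j}.$$
In particular $K_{ii}=\omega_i$. Finally, put $\nu^0_i=\min(\lambda_i,\mu_i)$ for $i\le m$, and
$$c(\alpha,\beta)=\psi_{\lambda/\nu^0}\,\psi'_{\mu/\nu^0},\qquad W(\alpha,\beta;u)=(-u)^{|L|}\,c(\alpha,\beta)\,\det(1-uK).$$
Empty products and determinants equal $1$.

**Theorem 1.** For every partition $\lambda$ with $n$ parts and independent parameters $u_1,\dots,u_n$,
$$\prod_{i<j}(x_i-u_ix_j)\,P_\lambda(x;q,t)=\sum_{SGT(\lambda+\rho_n)}\ \prod_{r=1}^nW(\alpha^r,\alpha^{r+1};u_r)\,x_r^{|\alpha^r|-|\alpha^{r+1}|}.$$

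At $q=t$ we have $s=1$, $A_p=q^{\alpha_p}$ and $y_i=q^{\beta_i}$. Then $c=1$ and $K$ is the identity, so we recover (1) term by term. By (7) and (8) below, the weights also specialize to $t=0$ and to the Jack limit $t=q^\vartheta$, $q\to1$, $\vartheta>0$.

### 2.2. Hall–Littlewood polynomials of type A

For $i\in S$, let $i^+$ be the next larger element of $S$, if there is one. Put
$$\theta_i=\frac{\prod_{p\in U,\ \lambda_p=\mu_i}(1-t^{i-p+1})}{\prod_{p\in U,\ \lambda_p=\mu_i-1}(1-t^{p-i})},\qquad
\tau_i=\begin{cases}t^{\,i^+-i+1}&\text{if $i^+$ exists and }\mu_{i^+}=\mu_i-1,\\0&\text{otherwise.}\end{cases}$$
Let $T$ be the tridiagonal matrix indexed by $S$ with
$$T_{ii}=1-u\theta_i,\qquad T_{i,i^+}=-u\theta_i\tau_i,\qquad T_{i^+,i}=1.$$

**Theorem 2.**

(a) At $q=0$ we have $W(\alpha,\beta;u)=(-u)^{|L|}\,c(\alpha,\beta)\det T$.

(b) Let $n$ be an odd prime, $\alpha=(2n-2,\dots,2,0)$ and $\beta=(2n-3,\dots,3,1)$. Then $W(\alpha,\beta;u)$ is an irreducible polynomial of degree $n-1$ in $u$ over $\mathbb Q(q,t)$. The same holds over $\mathbb Q(t)$ at $q=0$.

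### 2.3. Hall–Littlewood polynomials of type BC

Here $q=0$, and we abbreviate $(c)_k=(c;t)_k$. For a function $G$ of $x=(x_1,\dots,x_n)$ put
$$\langle G\rangle_x=\sum_{\varepsilon\in\{\pm1\}^n}(C_nG)(x_1^{\varepsilon_1},\dots,x_n^{\varepsilon_n}),\qquad
C_n=\prod_i\frac{(1-a/x_i)(1-b/x_i)}{1-x_i^{-2}}\prod_{i<j}\frac{1-t/(x_ix_j)}{1-1/(x_ix_j)}.$$
Macdonald's monic Hall–Littlewood polynomial of type BC ([M2, §10]; see [DEZ, §3]) is
$$H_\lambda(x)=\frac{\langle P_\lambda(x;0,t)\rangle_x}{(ab)_{n-\ell(\lambda)}}.$$
The choices $(a,b)=(t,-1)$, $(\sqrt t,-\sqrt t)$ and $(1,-1)$ give types B, C and D. In type D with $\lambda_n>0$, one gets the sum of the two polynomials with last coordinate $\pm\lambda_n$.

We split the type A weight as $W=W^0+W^1$. In the notation of §2.1, set $W^0=0$ if $\ell(\mu)<\ell(\lambda)$. Otherwise, define $W^0$ by the formula of Theorem 2(a) with $\theta_i$ replaced by $0$ whenever $\mu_i=1$. Put $W^1=W-W^0$.

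A *strict symplectic pattern* is a sequence of rows $\alpha^1,\beta^1,\dots,\alpha^n,\beta^n,\alpha^{n+1}=\emptyset$ such that:

* $\alpha^r$ and $\beta^r$ have length $n+1-r$;
* the entries of $\alpha^r$ are positive;
* $(\alpha^r,0)\succ\beta^r\succ\alpha^{r+1}$.

Consider consecutive rows $(\alpha,\beta,\gamma)=(\alpha^r,\beta^r,\alpha^{r+1})$, of lengths $N,N,N-1$. Let $k,j,f$ be the numbers of zero parts of
$$\alpha-(N,\dots,1),\qquad \beta-\rho_N,\qquad \gamma-(N-1,\dots,1),$$
respectively. For $h,h'\in\{0,1\}$ put $e=j-1+h'$ and
$$\chi=\frac{(1-az)(1-bz)}{1-tz^2},\qquad
\Xi_{hh'}=1-ht^k(ab+t\chi)+t^e(habt^k+\chi-1)\Big(\frac u{z^2}\Big)^{1-h'}.$$
Omitting any term with $e=-1$, define
$$B(\alpha,\beta,\gamma;z,u)=(-u)^{N-1}(ab)_f\sum_{h,h'\in\{0,1\}}\frac{(au/z)_e\,(bu/z)_e}{(ab)_e}\ \Xi_{hh'}\ W^h\big((\alpha,0),\beta;u\big)\,W^{h'}\big(\beta,\gamma;u^{-1}\big).$$

**Theorem 3.** For every partition $\lambda$ with $n$ parts,
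$$\prod_i\Big(x_i-\frac{u_i}{x_i}\Big)\prod_{i<j}(x_i-u_ix_j)\Big(1-\frac{u_i}{x_ix_j}\Big)\,H_\lambda(x)
=\sum\ \prod_{r=1}^nB(\alpha^r,\beta^r,\alpha^{r+1};x_r,u_r)\,x_r^{|\alpha^r|-2|\beta^r|+|\alpha^{r+1}|}.$$
The sum is over strict symplectic patterns with $\alpha^1=\lambda+(n,\dots,1)$.

In type C we have $\chi=1$, so $\Xi_{hh'}=1-ht^{k+e+1}(u/z^2)^{1-h'}$. At $t=a=b=0$, $H_\lambda$ is a symplectic character and $B$ is $(-u)^{N-1}$ times a product of two Tokuyama weights. Up to normalization and the order of the variables, this is the Hamel–King formula. For general parameters, $B$ depends on $x_r$ through the explicit boundary factors above. I do not treat type BC with $q\neq0$.

## 3. Proof of Theorem 1

As in Tokuyama's argument, we combine the branching and Pieri rules. The new point is that the terms of the resulting sum are the principal minors of one matrix. Using Cauchy's determinant to recognize such subset sums goes back to Ruijsenaars [Ru]. Related determinants occur in Pieri rules in superspace [GJL].

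For $I\subseteq S$, let $K_I$ be the principal submatrix of $K$ on $I$. Let $\nu^I$ be obtained from $\nu^0$ by lowering the parts indexed by $I$ by one.

**Proposition 4.** Let $\lambda,\mu$ be partitions with $n$ and $m$ parts, and put $\alpha=\lambda+\rho_n$, $\beta=\mu+\rho_m$. Partitions $\nu\prec\lambda$ with $\mu-\nu\in\{0,1\}^m$ exist if and only if $\alpha\succ\beta$. In that case they are exactly the $\nu^I$ for $I\subseteq S$, and
$$|\mu|-|\nu^I|=|L|+|I|,\qquad \psi_{\lambda/\nu^I}\,\psi'_{\mu/\nu^I}=c(\alpha,\beta)\det K_I.$$

*Proof.* The conditions on $\nu$ are $\lambda_{i+1}\le\nu_i\le\lambda_i$ and $\nu_i\in\{\mu_i,\mu_i-1\}$. They force $\nu$ to be a partition. They can be met exactly when $\lambda_{i+1}\le\mu_i\le\lambda_i+1$ for all $i$, that is, when $\alpha\succ\beta$. There are three cases.

* If $i\in L$, then $\mu_i=\lambda_i+1$, which forces $\nu_i=\mu_i-1$.
* If $i\in R$, then $\mu_i=\lambda_{i+1}$, which forces $\nu_i=\mu_i$.
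* If $i\in S$, then $\lambda_{i+1}<\mu_i\le\lambda_i$, and both values are allowed.

This proves everything except the last formula. For that we use, with $\xi=q^dt^r$,
$$\frac{F_r(d+1)}{F_r(d)}=\frac{1-t\xi}{1-q\xi},\qquad \frac{F_r(d-1)}{F_r(d)}=\frac{1-\xi}{1-s\xi}.\tag{4}$$

*Step 1: a Vandermonde product.* Let $\nu=\nu^I$ and $\epsilon=\mu-\nu$. We claim that
$$\psi'_{\mu/\nu}\prod_{i<j}\frac{F_{j-i}(\mu_i-\mu_j)}{F_{j-i}(\nu_i-\nu_j)}=\prod_{i<j}\frac{1-s^{\epsilon_i-\epsilon_j}y_i/y_j}{1-y_i/y_j}.$$
Fix $i<j$ and put $\xi=y_i/y_j=q^{\mu_i-\mu_j}t^{j-i}$. If $\epsilon_i=\epsilon_j$, the pair contributes $1$ to each side. If $(\epsilon_i,\epsilon_j)=(1,0)$, it contributes $(1-s\xi)/(1-\xi)$ to the left side by (4). If $(\epsilon_i,\epsilon_j)=(0,1)$, it contributes
$$\frac{(1-\xi/s)(1-t\xi)}{(1-q\xi)(1-\xi)}\cdot\frac{1-q\xi}{1-t\xi}=\frac{1-\xi/s}{1-\xi}.$$
This proves the claim. Hence, up to a nonzero factor independent of $I$, the product $\psi_{\lambda/\nu}\psi'_{\mu/\nu}$ equals
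$$V(s^{\epsilon_1}y_1,\dots,s^{\epsilon_m}y_m)\prod_{i=1}^mG_i(\nu_i),$$
where
$$V(Y)=\prod_{i<j}\Big(1-\frac{Y_i}{Y_j}\Big),\qquad G_i(d)=\prod_{p\le i}F_{i-p}(\lambda_p-d)\prod_{p>i}F_{p-1-i}(d-\lambda_p).$$

*Step 2: comparison with $I=\emptyset$.* Let $i\in S$. Apply (4) with $\xi=A_p/(ty_i)$ for $p\le i$, and with $\xi=y_i/A_p$ for $p>i$. This gives
$$\frac{G_i(\mu_i-1)}{G_i(\mu_i)}=\prod_{p\le i}\frac{1-A_p/y_i}{1-A_p/(sy_i)}\prod_{p>i}\frac{1-y_i/A_p}{1-sy_i/A_p}=s^i\prod_{p=1}^n\frac{y_i-A_p}{sy_i-A_p}.\tag{5}$$
Let $Y$ be the argument of $V$ for $I=\emptyset$. Thus $Y_j=sy_j$ for $j\in L$, and $Y_j=y_j$ otherwise. We have $V(Y)=\prod_jY_j^{1-j}\prod_{i<j}(Y_j-Y_i)$. So multiplying the coordinates indexed by $I$ by $s$ multiplies $V$ by
$$s^{\binom{|I|}2}\prod_{i\in I}\Big(s^{1-i}\prod_{j\notin I}\frac{sy_i-Y_j}{y_i-Y_j}\Big).\tag{6}$$

Now $Y_j=A_j$ for $j\in L$, and $Y_j=A_{j+1}$ for $j\in R$. These are exactly the $A_p$ with $p\notin U$, each occurring once. Their factors in (5) and (6) cancel, leaving
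$$\frac{\psi_{\lambda/\nu^I}\psi'_{\mu/\nu^I}}{c(\alpha,\beta)}
=s^{\binom{|I|}2}\prod_{i\in I}\omega_i\prod_{\substack{i,j\in I\\ i\ne j}}\frac{y_i-y_j}{sy_i-y_j}
=\prod_{i\in I}\omega_i\prod_{\substack{i,j\in I\\ i<j}}\frac{(1-y_i/y_j)^2}{(1-sy_i/y_j)(1-s^{-1}y_i/y_j)}.\tag{7}$$

*Step 3: Cauchy's determinant.* Cauchy's formula gives
$$\det_{i,j\in I}\left(\frac{(s-1)y_i}{sy_i-y_j}\right)=s^{\binom{|I|}2}\prod_{\substack{i,j\in I\\ i\ne j}}\frac{y_i-y_j}{sy_i-y_j}.$$
Therefore (7) equals $\det K_I$. ∎

*Proof of Theorem 1.* Apply (2), and then (3) with $w=u/z$:
$$\prod_{x\in X}(z-ux)\,P_\lambda(z,X)=\sum_\mu\Big(\sum_\nu\psi_{\lambda/\nu}\psi'_{\mu/\nu}(-u)^{|\mu|-|\nu|}\Big)z^{|\lambda|+m-|\mu|}P_\mu(X).$$
We have $\sum_I(-u)^{|I|}\det K_I=\det(1-uK)$. By Proposition 4, the inner sum is therefore $W(\alpha,\beta;u)$ if $\alpha\succ\beta$, and $0$ otherwise. Also $|\lambda|+m-|\mu|=|\alpha|-|\beta|$. Take $z=x_1$, $u=u_1$, $X=(x_2,\dots,x_n)$, and induct on $n$. ∎

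## 4. Proof of Theorem 2

(a) Delete the equal adjacent pairs from $\alpha_1\ge\beta_1\ge\alpha_2\ge\dots\ge\alpha_n$. The remaining entries are the $\alpha_p$ with $p\in U$ and the $\beta_i$ with $i\in S$, and they still alternate. Hence, for $i\in S$,
$$\#\{p\in U:p\le i\}=1+\#\{j\in S:j<i\}.$$
Using this to cancel the powers of $s$, we obtain
$$\begin{aligned}\omega_i={}&\prod_{\substack{p\in U\\p\le i}}\frac{1-q^{\lambda_p-\mu_i}t^{i-p+1}}{1-q^{\lambda_p-\mu_i+1}t^{i-p}}\ \prod_{\substack{p\in U\\p>i}}\frac{1-q^{\mu_i-\lambda_p}t^{p-i-1}}{1-q^{\mu_i-\lambda_p-1}t^{p-i}}\\
&\times\prod_{\substack{j\in S\\j<i}}\frac{1-q^{\mu_j-\mu_i+1}t^{i-j-1}}{1-q^{\mu_j-\mu_i}t^{i-j}}\ \prod_{\substack{j\in S\\j>i}}\frac{1-q^{\mu_i-\mu_j-1}t^{j-i+1}}{1-q^{\mu_i-\mu_j}t^{j-i}}.\end{aligned}\tag{8}$$
For $i\in S$ we have $\lambda_{i+1}<\mu_i\le\lambda_i$. So the $\mu_i$ strictly decrease along $S$, and all exponents in (8) are nonnegative.

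At $q=0$, the first line of (8) becomes $\theta_i$ and the second becomes $1-\tau_i$. The factor attached to $i<j$ on the right of (7) becomes $(1-\tau_i)^{-1}$ if $j=i^+$, and $1$ otherwise. Thus
$$\det K_I\big|_{q=0}=\prod_{i\in I}\theta_i\prod_{i\in I,\ i^+\notin I}(1-\tau_i).\tag{9}$$

Multiply (9) by $(-u)^{|I|}$, expand the second product, and sum over $I$. Choosing the term $-\tau_i$ forces $i\in I$ and $i^+\notin I$. So the chosen pairs $\{i,i^+\}$ are disjoint, and each contributes $u\theta_i\tau_i$. Every other index $j$ is free and contributes $1-u\theta_j$. This sum over matchings of a path is the Leibniz expansion of $\det T$.

(b) Here $\lambda_p=n-p$ and $\mu_i=n-i$, and all indices are special. So $\theta_i=1$ for all $i$, and $\tau_i=t^2$ for $i<m$. The matrix $T$ is tridiagonal Toeplitz, and
$$\det T=\prod_{k=1}^{(n-1)/2}\big((1-u)^2+\gamma_kt^2u\big),\qquad \gamma_k=2+2\cos\frac{2\pi k}n.$$
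The $k$th factor has discriminant $\gamma_kt^2(\gamma_kt^2-4)$, so it is irreducible over $\mathbb C(t)$. Since $n$ is prime, the $\gamma_k$ are distinct and form one Galois orbit over $\mathbb Q$. Hence $\det T$ is irreducible over $\mathbb Q(t)$.

The polynomial $\det(1-uK)$ has coefficients in the local ring $\mathbb Q(t)[q]_{(q)}$. It reduces to $\det T$ modulo $q$ with no drop in degree. By Gauss's lemma it is irreducible over $\mathbb Q(q,t)$. ∎

We record a consequence of (9). Any $\nu\prec\lambda$ has $\ell(\lambda)-\ell(\nu)\in\{0,1\}$. Moreover, $\ell(\nu^I)=\ell(\lambda)$ if and only if $\ell(\mu)\ge\ell(\lambda)$ and $I$ contains no $i$ with $\mu_i=1$. Setting $\theta_i=0$ in (9) removes exactly the sets $I$ containing $i$. So at $q=0$,
$$W^h(\alpha,\beta;u)=\sum_{\nu:\ \ell(\nu)=\ell(\lambda)-h}\psi_{\lambda/\nu}\,\psi'_{\mu/\nu}\,(-u)^{|\mu|-|\nu|}\qquad(h=0,1).\tag{10}$$

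## 5. Proof of Theorem 3

Throughout this section $q=0$, and $X$ has $m=n-1$ variables. We prove a branching rule, a Pieri rule and a commutation relation, and then combine them.

For a list of variables $Y$, a symmetric polynomial $G(Y)$ and a rational function $g$, put
$$D_Y[g]\,G=(1-t)\sum_{\xi\in Y}g(\xi)\prod_{\eta\in Y\setminus\xi}\frac{1-t\xi/\eta}{1-\xi/\eta}\ G\big|_{\xi=0}.$$
Macdonald's first difference operator in $N$ variables has eigenvalue $\sum_iq^{\lambda_i}t^{N-i}$ on $P_\lambda$ [M1, VI.4]. At $q=0$ this says
$$D_Y[1]\,P_\lambda(Y)=(1-t^{|Y|-\ell(\lambda)})\,P_\lambda(Y).\tag{11}$$
Put $r_y(\xi)=(1-\xi/y)/(1-t\xi/y)$. Directly from the definition,
$$D_Y[r_y\,g]=D_{Y\setminus y}[g]\qquad(y\in Y),\tag{12}$$
where $y$ is treated as a constant on the right.

### 5.1. Branching

**Proposition 5.** Let $\lambda$ have $n$ parts, $k$ of them zero. Then
$$H_\lambda(z,X)=\sum_{(\lambda,0)\succ\pi\succ\mu}\Phi_{hh'}\,\psi_{\lambda/\pi}\psi_{\pi/\mu}\,z^{|\lambda|-2|\pi|+|\mu|}\,H_\mu(X),$$
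where $h=\ell(\lambda)-\ell(\pi)$, $h'=\ell(\pi)-\ell(\mu)$, and
$$\Phi_{hh'}=1-ht^k(ab+t\chi)+h't^{k+h}(habt^k+\chi-1).$$

In type C all $\Phi_{hh'}$ equal $1$, except $\Phi_{11}=1-t^{2k+2}$.

*Proof.* Take $Y=(X,z^{-1},z)$ and
$$g(\xi)=\frac{(1-a\xi)(1-b\xi)}{(1-t\xi z)(1-t\xi/z)}.$$
We compute $\langle D_Y[g]P_\lambda\rangle_X$ in two ways.

First, consider the term $\xi=x\in X$, multiplied by $C_m(X)$. The factors that involve $x$ are
$$\frac{(1-ax)(1-a/x)(1-bx)(1-b/x)}{(x-x^{-1})(x+x^{-1}-z-z^{-1})}\prod_{\eta\in X\setminus x}\frac{(1-tx/\eta)(1-t/(x\eta))}{(1-x/\eta)(1-1/(x\eta))}.$$
This changes sign under $x\mapsto x^{-1}$, so the term contributes zero. The term $\xi=z^{-1}$, multiplied by $C_m(X)$, equals $C_n(z,X)P_\lambda(z,X)$. The term $\xi=z$ gives the same expression with $z$ inverted. Hence
$$\langle D_Y[g]P_\lambda\rangle_X=\langle P_\lambda\rangle_{(z,X)}=(ab)_k\,H_\lambda(z,X).\tag{13}$$

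Second, write $g=g_0+g_1r_z+g_2r_zr_{1/z}$ with $g_0,g_1,g_2$ independent of $\xi$. This is possible because, over the common denominator, the three numerators form a basis of the polynomials of degree at most two. Evaluating at $\xi=0,z,\infty$ gives
$$g_0+g_1+g_2=1,\qquad(1-t)g_0=\chi,\qquad t^2g_0+tg_1+g_2=ab.\tag{14}$$

Expand $P_\lambda(Y)$ by (2), removing first $z$ and then $z^{-1}$. By (11) and (12), $D_Y[g]P_\lambda$ is obtained by multiplying the term $\psi_{\lambda/\pi}\psi_{\pi/\mu}z^{|\lambda|-2|\pi|+|\mu|}P_\mu(X)$ by
$$g_0(1-t^{k+1})+g_1(1-t^{k+h})+g_2(1-t^{k-1+h+h'})=1-t^{k-1}\sigma_{hh'},$$
where $\sigma_{hh'}=t^2g_0+t^{1+h}g_1+t^{h+h'}g_2$. By (14),
$$\sigma_{00}=ab,\qquad\sigma_{01}=t(1-\chi),\qquad\sigma_{11}=t^2,\qquad\sigma_{10}=t\sigma_{00}+\sigma_{11}-t\sigma_{01}=t(ab+t\chi).$$
Finally, $\langle P_\mu\rangle_X=(ab)_{k-1+h+h'}H_\mu(X)$. Compare with (13) and divide by $(ab)_k$. For $(h,h')=(0,0),(0,1),(1,0),(1,1)$, the coefficients are
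$$1,\qquad1-t^k(1-\chi),\qquad1-t^k(ab+t\chi),\qquad(1-t^{k+1})(1-abt^k).$$
These are the values of $\Phi_{hh'}$. ∎

### 5.2. A Pieri rule

Write $X=(x_1,\dots,x_m)$ in this subsection. For a partition $\kappa$ with $m$ parts, $e$ of them zero, define
$$J_\kappa=\frac{(aw)_e(bw)_e}{(ab)_e}\sum_\mu(ab)_{m-\ell(\mu)}\,\psi'_{(\mu+1^m)/\kappa}\,(-w)^{|\kappa|-|\mu|}H_\mu(X).\tag{15}$$
The sum is over partitions $\mu$ with $\kappa-\mu\in\{0,1\}^m$. The two-step form of the next rule is modelled on the connection coefficient and Pieri formulas for Koornwinder polynomials in [Ra]. We prove it directly.

**Lemma 6.** For every partition $\pi$ with $m$ parts,
$$\prod_{x\in X}(1-wx)(1-w/x)\,H_\pi(X)=\sum_{\kappa:\ \kappa-\pi\in\{0,1\}^m}\psi'_{\kappa/\pi}\,(-w)^{|\kappa|-|\pi|}J_\kappa.$$

*Proof.* Let
$$\mathcal AG=\sum_{\sigma\in\mathfrak S_m}\sigma\Big(G\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big).$$
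For weakly decreasing $\mu\in\mathbb Z^m$ we have $\mathcal Ax^\mu=v_\mu P_\mu$ [M1, III.1–2]. Here $v_\mu$ is the product of the $t$-factorials of all multiplicities in $\mu$, and $P_{\mu-1^m}=P_\mu/(x_1\cdots x_m)$.

Write $G\sim G'$ if $\mathcal AG=\mathcal AG'$, and $G\equiv G'$ if $\langle\mathcal AG\rangle_X=\langle\mathcal AG'\rangle_X$. We have the straightening relations
$$x_{i+1}G\sim tx_iG,\qquad x_i^{-1}G\sim tx_{i+1}^{-1}G\qquad\text{if $G$ is symmetric in }x_i,x_{i+1},\tag{16}$$
$$x_m^{-1}G\equiv(a+b-abx_m)\,G\qquad\text{if $G$ is invariant under }x_m\mapsto x_m^{-1}.\tag{17}$$
In each case, the difference of the two sides times the kernel of the symmetrizer is odd under the relevant reflection, so its symmetrization vanishes. For (16) the odd factor is $(x_{i+1}-tx_i)(x_i-tx_{i+1})/(x_i-x_{i+1})$. For (17) it is $(1-ax_m)(1-bx_m)(1-a/x_m)(1-b/x_m)/(x_m-x_m^{-1})$.

*Step 1: blocks of equal parts.* Suppose $G$ is symmetric in a block of $r$ consecutive variables. By (16), $G$ times the $p$th elementary symmetric polynomial of the block is $\sim$-equivalent to $\binom rp_tG$ times the product of the first $p$ variables of the block. The same holds for the inverse variables, with the last $p$ in place of the first $p$.

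Apply this to the blocks of equal parts of $\pi$:
$$x^\pi\prod_i(1-wx_i)\sim\sum_\kappa d_{\pi\kappa}x^\kappa.$$
Here $d_{\pi\kappa}$ is the product over the blocks of $(-w)^p\binom rp_t$, where $p$ parts of a block of size $r$ are raised. Comparison with (3) gives
$$d_{\pi\kappa}\,v_\kappa/v_\pi=\psi'_{\kappa/\pi}(-w)^{|\kappa|-|\pi|}.\tag{18}$$

Put $Q_\kappa=x^\kappa\prod_{i\le\ell(\kappa)}(1-w/x_i)$. Straightening the inverse variables block by block shows that $\mathcal AQ_\kappa$ is obtained from $v_\kappa P_\kappa\prod_{i\le m}(1-w/x_i)$ by discarding all $P_\mu$ with $\mu_m<0$. Now
$$\prod_i(1-w/x_i)=(-w)^m(x_1\cdots x_m)^{-1}\prod_i(1-x_i/w).$$
So (3) and (15) give
$$v_\kappa J_\kappa=\frac{(aw)_e(bw)_e}{(ab)_e}\,\langle\mathcal AQ_\kappa\rangle_X.\tag{19}$$

*Step 2: the block of zeros.* Call the last $k$ variables $\xi_1,\dots,\xi_k$, and put $\Pi_p=\prod_{i\le p}(\xi_i-w)$. We claim that
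$$\prod_{i=1}^k(1-w\xi_i)(1-w/\xi_i)\equiv\sum_{p=0}^kc_{k,p}\Pi_p,\qquad c_{k,p}=(-w)^p\binom kp_t\frac{(aw)_{k-p}(bw)_{k-p}(ab)_k}{(ab)_{k-p}},\tag{20}$$
and that this remains true after multiplying by any Laurent polynomial in the other variables.

The case $k=0$ is trivial. By induction, applied to $\xi_2,\dots,\xi_k$, the left side is equivalent to $\sum_pc_{k-1,p}(\xi_1^{-1}-w)\Pi_{p+1}$. Put $d=k-1-p$. By (16) and (17),
$$\xi_1^{-1}\Pi_{p+1}\sim t^p\xi_{p+1}^{-1}\Pi_{p+1}=t^p(1-w/\xi_{p+1})\Pi_p,$$
$$\xi_{p+1}^{-1}\Pi_p\sim t^d\xi_k^{-1}\Pi_p\equiv t^d(a+b-ab\xi_k)\Pi_p\sim\big(t^d(a+b)-abt^{2d}\xi_{p+1}\big)\Pi_p.$$
Together these give
$$(\xi_1^{-1}-w)\Pi_{p+1}\equiv t^p(1-awt^d)(1-bwt^d)\,\Pi_p-w(1-abt^{2d+p})\,\Pi_{p+1}.$$
It remains to check, with $c_{k-1,-1}=c_{k-1,k}=0$, that
$$c_{k,p}=t^p(1-awt^{k-1-p})(1-bwt^{k-1-p})\,c_{k-1,p}-w(1-abt^{2k-1-p})\,c_{k-1,p-1}.$$
After removing common factors, this reads
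$$(1-abt^{k-1})\binom kp_t=(t^p-abt^{k-1})\binom{k-1}p_t+(1-abt^{2k-1-p})\binom{k-1}{p-1}_t.$$
The constant term and the coefficient of $ab$ are the two $t$-Pascal identities. This proves (20).

*Step 3: conclusion.* Let $\pi$ have $k$ zero parts. In $x^\pi\prod_i(1-wx_i)(1-w/x_i)$, apply (20) to the block of zeros. On each other block apply Step 1 to the factors $1-wx_i$, and keep the factors $1-w/x_i$, whose product is symmetric in the block. With $e=m-\ell(\kappa)$, the result is
$$x^\pi\prod_i(1-wx_i)(1-w/x_i)\equiv(ab)_k\sum_\kappa d_{\pi\kappa}\frac{(aw)_e(bw)_e}{(ab)_e}\,Q_\kappa.$$
Apply $\langle\mathcal A\,\cdot\,\rangle_X$. The product over $i$ is invariant under permutations and inversions, so the left side becomes $v_\pi(ab)_k$ times the left side of the lemma. Now (18) and (19) finish the proof. ∎

### 5.3. A commutation relation

Let $Y=(X,y)$. For a partition $\nu$ with $n$ parts, split $P_\nu(Y)=P^0_\nu+P^1_\nu$, where
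$$P_\nu^{h}=\sum_{\kappa\prec\nu,\ \ell(\kappa)=\ell(\nu)-h}\psi_{\nu/\kappa}\,y^{|\nu|-|\kappa|}P_\kappa(X).$$
Note that $P^0_\nu=0$ if $\ell(\nu)=n$.

**Lemma 7.** Let $E=\prod_{\eta\in Y}(1-w\eta)$, and let $\pi$ have $n$ parts. Writing $j=n-\ell(\nu)$, we have
$$E\cdot t^{n-\ell(\pi)}P^1_\pi=\sum_{\nu:\ \nu-\pi\in\{0,1\}^n}\psi'_{\nu/\pi}(-w)^{|\nu|-|\pi|}\big(t^jP^1_\nu+wy\,t^{j-1}P^0_\nu\big).$$

*Proof.* By (11) and (12),
$$D_Y[1]P_\nu=(1-t^j)P_\nu,\qquad D_Y[r_y]P_\nu=(1-t^{j-1})P_\nu^0+(1-t^j)P^1_\nu.$$
Let $g=1/(1-t\xi/y)$. Then $(1-t)g=1-tr_y$ and $(1-t)\xi g=y(1-r_y)$. Hence
$$D_Y[g]P_\nu=P_\nu-t^jP^1_\nu,\qquad D_Y[\xi g]P_\nu=y\,t^{j-1}P^0_\nu.$$
For each $\xi\in Y$ we have $E=(1-w\xi)\,E|_{\xi=0}$, and therefore
$$E\cdot D_Y[g]P_\pi=D_Y[(1-w\xi)g]\,(EP_\pi).$$
Expand $EP_\pi$ on the right by (3), insert the two preceding formulas, and subtract both sides from $EP_\pi$. ∎

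### 5.4. Completion of the proof

Put $w=u/z$ and $y=1/z$. Let $\Lambda$ and $\Lambda'$ be the linear maps on symmetric polynomials in $X$ given by $P_\kappa\mapsto H_\kappa$ and $P_\kappa\mapsto J_\kappa$, with $z$ treated as a scalar. By (3), Lemma 6 says that
$$\prod_{x\in X}(1-wx)(1-w/x)\cdot\Lambda(G)=\Lambda'\Big(G\prod_{x\in X}(1-wx)\Big).$$
Proposition 5 says that $H_\lambda(z,X)=\Lambda(G)$ for
$$G=\sum_\pi\psi_{\lambda/\pi}z^{|\lambda|-|\pi|}\Big[\big(1-ht^k(ab+t\chi)\big)P_\pi(X,y)+(habt^k+\chi-1)\,t^{k+h}P^1_\pi\Big].$$
Here $h=\ell(\lambda)-\ell(\pi)$, so $k+h=n-\ell(\pi)$. With $E$ as in Lemma 7, it follows that
$$\Big(z-\frac uz\Big)\prod_{x\in X}(z-ux)\Big(1-\frac u{zx}\Big)\,H_\lambda(z,X)=z^n\Lambda'(EG).\tag{21}$$

To compute $EG$, apply (3) to the first term in the bracket and Lemma 7 to the second. Since $wy=u/z^2$, the right side of (21) becomes
$$z^n\sum_{\pi,\nu,\kappa}\psi_{\lambda/\pi}z^{|\lambda|-|\pi|}\cdot\psi'_{\nu/\pi}(-w)^{|\nu|-|\pi|}\cdot\Xi_{hh'}\cdot\psi_{\nu/\kappa}z^{|\kappa|-|\nu|}\,J_\kappa.$$
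Here $h'=\ell(\nu)-\ell(\kappa)$ and $j=n-\ell(\nu)$, so $\kappa$ has $e=j-1+h'\ge0$ zero parts.

Insert (15), and put
$$\alpha=\lambda+(n,\dots,1),\qquad\beta=\nu+\rho_n,\qquad\gamma=\mu+1^m+\rho_m.$$
Apart from the factors $\Xi_{hh'}(aw)_e(bw)_e$, the exponent of $z$ is
$$n+|\lambda|-2|\nu|+|\mu|=|\alpha|-2|\beta|+|\gamma|,$$
and the power of $u$ is
$$(-u)^{|\nu|-|\pi|}\cdot(-u)^m\cdot(-u^{-1})^{|\mu+1^m|-|\kappa|}.$$

Now fix $\nu,\mu,h,h'$. By Proposition 4 there are no terms unless $(\alpha,0)\succ\beta\succ\gamma$. In that case, by (10), the sum over $\pi$ is $W^h((\alpha,0),\beta;u)$ and the sum over $\kappa$ is $W^{h'}(\beta,\gamma;u^{-1})$. Thus (21) equals
$$\sum_{\beta,\gamma}B(\alpha,\beta,\gamma;z,u)\,z^{|\alpha|-2|\beta|+|\gamma|}\,H_{\gamma-(m,\dots,1)}(X),$$
summed over rows with $(\alpha,0)\succ\beta\succ\gamma$ and all entries of $\gamma$ positive. Take $z=x_1$, $u=u_1$, $X=(x_2,\dots,x_n)$, and induct on $n$. This proves Theorem 3. ∎
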